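\documentclass[a4paper, 11pt]{article}

\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools, stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\charge}{\mathbf{c}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\liou}[2]{\llbracket #1 , #2 \rrbracket}
\newcommand{\unif}[1]{\mathcal{F}_{#1}}
\newcommand{\sect}{\hat{\mu}^{\charge}}
\newcommand{\Witt}{\mathfrak{X}^{\mathrm{an}}_{\C}(S^1)}
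\newcommand{\DefC}{\mathrm{Def}_{\C}(S^1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Adm}{Adm}

\title{From the Conformal Anomaly\\ to the Bott--Thurston Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal anomaly gives rise, through real determinant lines, to a central extension of the complex deformations of the circle. Maibach and Peltola proved that its Lie algebra cocycle is the imaginary part of the Gel'fand--Fuks cocycle. We give a short proof of their theorem, for the same section and with the same constant.

One application of Stokes' theorem evaluates the group cocycle in closed form. It is the imaginary part of the Bott--Thurston cocycle, plus the coboundary of an explicit function that vanishes to second order at the identity. The theorem then follows from the product rule.

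\medskip
\noindent\textbf{Keywords:} Bott--Thurston cocycle, conformal anomaly, determinant line, Virasoro algebra

\smallskip
\noindent\textbf{MSC:} Primary: 17B68, 81T40; Secondary: 30C35, 81T50
\end{abstract}

\tableofcontents

\section{Introduction}

The central charge plays two roles in two-dimensional conformal field theory (CFT). It measures how partition functions respond to a local rescaling of the metric, and it multiplies the central term of the Virasoro algebra (cf.~\cite{Gaw99}). Maibach~\&~Peltola~\cite{MP25} derived the second role from the first, without reference to any particular theory. Their result has since become an ingredient in their proof that the conformal anomaly is universal~\cite{MP26a, MP26b}.

Their derivation differentiates area integrals of metrics built from cut-off functions. In this article, we evaluate the integrals before differentiating, for arbitrary metrics. What remains is a classical contour integral whose derivative can be read off.

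\subsection{Conformal anomaly and its cocycle}

Let $g_1, g_2$ be conformal metrics on a compact Riemann surface $A$, written locally as $g_j = e^{f_j} \dd z \dd \bar z$. In the form given by Kontsevich~\&~Suhov~\cite{KS07}, the \emph{conformal anomaly} is the pairing
\begin{align} \label{eq:pairing}
\liou{g_1}{g_2} \coloneqq \frac{1}{48 \pi \ii} \iint_A (f_1 - f_2) \, \ddbar (f_1 + f_2) .
\end{align}
Fix a central charge $\charge \in \R$. The construction of~\cite{MP25} uses~\eqref{eq:pairing} to attach a real line $\Det(\phi)$ to each complex deformation $\phi \in \DefC$ of the circle. It also provides products $\Det(\phi) \otimes \Det(\psi) \to \Det(\phi\psi)$, where $\phi\psi = \phi \circ \psi$. The line $\Det(\phi)$ has a distinguished vector $\sect(\phi)$, defined through the uniformizing map $\unif{\phi}$ of a cylinder bounded by $\phi(S^1)$. The positive multiples of these vectors form the central extension, whose \emph{group cocycle} $\Gamma_\charge$ is defined by
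\begin{align} \label{eq:group_cocycle}
\sect(\phi) \cdot \sect(\psi) = \Gamma_\charge(\phi, \psi) \, \sect(\phi\psi) .
\end{align}
All of these objects are recalled in Sections~\ref{section:preliminaries} and~\ref{section:lines}.

Let $\Witt$ be the Lie algebra of complex-valued real-analytic vector fields on $S^1$. If $\phi_t$ and $\psi_s$ denote the flows of $v, w \in \Witt$, the \emph{Lie algebra cocycle} of the extension with respect to $\sect$ is
\begin{align} \label{eq:algebra_cocycle}
\gamma_\charge(v, w) \coloneqq \frac{1}{2} \, \partial_t \partial_s
\Big( \log \Gamma_\charge(\phi_t, \psi_s) - \log \Gamma_\charge(\psi_s, \phi_t) \Big) \Big|_{t = s = 0} .
\end{align}
Signs and normalizations are those of~\cite{MP25} throughout.

\subsection{Main results: A closed formula for the cocycle}

Our aim is a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{MP25}}] \label{thm:main}
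For every $\charge \in \R$ and all $v, w \in \Witt$, the derivative~\eqref{eq:algebra_cocycle} exists and equals
\begin{align*}
\gamma_\charge(v, w) = \frac{\charge}{24 \pi} \Im \int_0^{2\pi} v'(\theta) \, w''(\theta) \, \dd \theta .
\end{align*}
Thus, $\gamma_\charge$ is the imaginary part of the Gel'fand--Fuks cocycle $\frac{\charge}{24\pi} \int_0^{2\pi} v' w'' \, \dd\theta$, and it is zero on real vector fields.
\end{theorem}

We deduce it from an identity at the group level. For a deformation $\psi$ and a conformal map $F$ defined near $\psi(S^1)$, set
\begin{align} \label{eq:bott}
\Omega(F, \psi) \coloneqq \frac{1}{24 \pi} \Im \int_{S^1} \log (F' \circ \psi) \; \dd \log \psi' .
\end{align}
For two diffeomorphisms of the circle, the integral in~\eqref{eq:bott} is the Bott--Thurston cocycle~\cite{Bot77}.

\begin{theorem} \label{thm:formula}
Let $\phi, \psi \in \DefC$ be composable along a collar \textnormal{(}Definition~\ref{def:composable}\textnormal{)}. Then, with $\beta(\phi) \coloneqq \Omega(\unif{\phi}, \phi)$, we have
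\begin{align} \label{eq:formula}
\log \Gamma_\charge(\phi, \psi) = \charge \, \big( \Omega(\phi, \psi) + \beta(\phi\psi) - \beta(\phi) - \beta(\psi) \big) .
\end{align}
\end{theorem}

The hypothesis holds for any two flows at small times, which is all that~\eqref{eq:algebra_cocycle} involves. Both theorems are proven in Section~\ref{section:computation}.

\begin{remark}
The hypothesis also holds for any two orientation-preserving analytic diffeomorphisms of $S^1$. In that case, the uniformizing maps are the identity and the integral in~\eqref{eq:bott} is real, so $\Gamma_\charge(\phi, \psi) = 1$. This recovers the triviality of the extension over diffeomorphisms, which is proven by a separate argument in~\cite[Appendix~B]{MP25}, following an idea of Henriques.
\end{remark}

\begin{remark}
For $v = e^{\ii n \theta}$ and $w = e^{-\ii n \theta}$, Theorem~\ref{thm:main} gives $\gamma_\charge(v, w) = -\charge \, n^3 / 12$, whereas the bracket $[v, w]$ is linear in $n$. Hence, $\gamma_\charge$ is not a coboundary when $\charge \neq 0$.
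\end{remark}

\subsection{Remarks on earlier work}

The only previous proof of Theorem~\ref{thm:main} known to us is that of~\cite[Section~4]{MP25}. It constructs metrics from three cut-off functions, one of which depends on time. The resulting area integral is split into four terms, these are differentiated, and the remaining cut-off is integrated out. We keep two observations from that proof: compatible metrics multiply without any extra factor, and the terms containing the uniformizing map disappear upon antisymmetrization. The explicit metrics, and the computation with them, are replaced by Lemma~\ref{lemma:stokes}.

We take the definitions from~\cite{MP25}, where they are adapted from~\cite{Seg88, Hua97, KS07}, but we assume none of its results. Both proofs need $\unif{\phi}$ to depend smoothly on $\phi$. This standard fact is used tacitly in~\cite{MP25}, and we verify it in Appendix~\ref{appendix:smoothness} for completeness.

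The connection between $\Gamma_\charge$ and the Bott--Thurston cocycle is due to Maibach \&~Peltola~\cite[Section~3.4]{MP26a}. They identify the cohomology class of $\Gamma_\charge$ by combining Theorem~\ref{thm:main} with a computation of the group cohomology of $\DefC$. We argue in the opposite direction, use no cohomology, and obtain the coboundary explicitly. The absence of the real part of the Gel'fand--Fuks cocycle is also explained by locality in~\cite[Remark~3.13]{MP26b}.

The principle behind Lemma~\ref{lemma:stokes} is familiar: a holomorphic change of coordinate alters the integrand of the Liouville action by an exact form (see, e.g.,~\cite{TT03}). In Liouville CFT, amplitudes of annuli are normalized by explicit anomaly factors in~\cite{BGKR24}, and anomaly terms are related to Schwarzian integrals in~\cite{WX26, BGKRX26}.

\section{Preliminaries}
\label{section:preliminaries}

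\subsection{Complex deformations and cylinders}

We work in the infinite cylinder $\C / 2\pi\Z = S^1 \times \R$, with coordinate $z = \theta + \ii x$ and flat metric $g_0 = \dd z \dd \bar z$, and we regard $S^1$ as the circle at height $x = 0$. By an \emph{embedding} of a compact subset, we mean an injective holomorphic map from a neighborhood of it to $\C / 2\pi\Z$ which is homotopic to the inclusion. The set $\DefC$ of \emph{complex deformations} consists of the embeddings of $S^1$ with values in $S^1 \times (-1, 1)$.\footnote{In~\cite{MP25}, the image of the holomorphic extension is also required to contain $S^1$. We never need this condition.}

A \emph{cylinder} is the closed region $A$ between the images of two disjoint embeddings $\zeta_1$ (below) and $\zeta_2$ (above) of $S^1$, which serve as its boundary parametrizations. If $\phi \in \DefC$ and $\phi(S^1)$ lies below height $r > 0$, we write $\A_r * \phi$ for the cylinder with $\zeta_1 = \phi$ and $\zeta_2(\theta) = \theta + \ii r$. We abbreviate
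\begin{align*}
\A_r \coloneqq \A_r * \id = S^1 \times [0, r]
\qquad \textnormal{and} \qquad \A \coloneqq \A_1 .
\end{align*}
By the uniformization of annuli and Schwarz reflection, there are a unique $\tau_\phi > 0$ and a unique surjective embedding
\begin{align*}
\unif{\phi} \colon \A * \phi \longrightarrow \A_{\tau_\phi}
\qquad \textnormal{with} \qquad \unif{\phi}(\ii) = \ii \tau_\phi .
\end{align*}
In particular, $\unif{\id} = \id$.

The logarithms in~\eqref{eq:bott} are single-valued. Indeed, for an embedding $\psi$ of $S^1$, the Jordan curve $e^{\ii \psi}$ winds once around the origin, and so does its tangent $\ii \psi' e^{\ii \psi}$ by Hopf's Umlaufsatz. Hence, $\psi'$ has winding number zero. If $F$ is an embedding of $\A_r * \psi$, the same is true of $(F \circ \psi)'$, so $F'$ has a holomorphic logarithm on $\A_r * \psi$. Its branch does not affect~\eqref{eq:bott}, because $\int_{S^1} \dd \log \psi' = 0$.

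The product of~\cite{MP25} is constructed by transporting a collar of the boundary, in the following situation.

\begin{definition} \label{def:composable}
We call $\phi, \psi \in \DefC$ \emph{composable along the collar} $\A_r$, where $0 < r < 1$, if $\psi(S^1)$ lies below height $r$ and $\phi$ extends to an embedding of $\A_r \cup (\A_r * \psi)$ with values in $S^1 \times (-1, 1)$. In this case, $\phi\psi \in \DefC$.
\end{definition}

A vector field $v \in \Witt$ is holomorphic on a strip around $S^1$. For small $t$, its flow, given by $\partial_t \phi_t = v \circ \phi_t$ and $\phi_0 = \id$, is therefore an embedding of a fixed smaller strip, and it is jointly smooth in $(t, z)$. Consequently, two flows at small times are composable in either order along a fixed collar.

\subsection{Properties of the conformal anomaly}

A conformal metric $g$ on a cylinder $A$ is \emph{admissible}, written $g \in \Adm(A)$, if $\zeta_1^* g = g_0$ and $\zeta_2^* g = g_0$ on the respective one-sided neighborhoods of $S^1$. Such metrics exist by a partition of unity, and any two of them coincide near $\partial A$. If two adjacent cylinders parametrize their common boundary in the same way, then admissible metrics $g$ and $h$ on them join to an admissible metric $g \cup h$ on their union.

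\begin{proposition} \label{prop:properties}
The pairing~\eqref{eq:pairing} has the following properties.
\begin{enumerate}
\item \label{item:local}
It is invariant under conformal maps and additive under cutting a cylinder in two. It vanishes when both metrics are flat.
\item \label{item:cocycle}
If $g_2$ and $g_3$ are admissible, then $\liou{g_1}{g_2} + \liou{g_2}{g_3} = \liou{g_1}{g_3}$ for every conformal metric $g_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A change of chart adds the same harmonic function to $f_1$ and $f_2$, so the integrand is a globally defined two-form. Flatness means $\ddbar f_j = 0$. This gives item~\ref{item:local}. For item~\ref{item:cocycle}, put $a = f_2 - f_1$ and $b = f_3 - f_2$. The two sides differ by $\frac{1}{48\pi\ii} \iint_A (a \, \ddbar b - b \, \ddbar a)$, which is zero by Green's formula, since $b = 0$ near $\partial A$.
\end{proof}

\section{Real determinant lines}
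\label{section:lines}

This section recalls the definitions of~\cite[Sections~3.1 and~3.3]{MP25}, with $\A$ as the reference cylinder.

\subsection{Definitions and the section}

The \emph{real determinant line} $\Det(A)$ of a cylinder $A$ is spanned over $\R$ by symbols $[g]$, for $g \in \Adm(A)$, with the relations
\begin{align*}
[g_2] = e^{\charge \liou{g_1}{g_2}} \, [g_1] .
\end{align*}
By item~\ref{item:cocycle} of Proposition~\ref{prop:properties}, this space is one-dimensional, and each $[g]$ is a basis of it. We denote the dual basis by $[g]^\vee$. By item~\ref{item:local}, the sewing map $[g] \otimes [h] \mapsto [g \cup h]$ is a well-defined isomorphism of lines. So is the pushforward along a conformal map that respects the boundary parametrizations.

For $\phi \in \DefC$, the line and the vector appearing in~\eqref{eq:group_cocycle} are
\begin{align}
\nonumber
\Det(\phi) &\coloneqq \Det(\A * \phi) \otimes \Det(\A)^\vee , \\
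\label{eq:section}
\sect(\phi) &\coloneqq e^{-\charge \liou{\unif{\phi}^* g_0}{g}} \; [g] \otimes [g_0]^\vee ,
\qquad g \in \Adm(\A * \phi) .
\end{align}
Again by item~\ref{item:cocycle}, every choice of $g$ gives the same vector.

\subsection{The central extension}

Let $\phi, \psi$ be composable along the collar $U = \A_r$. Put $U^c = S^1 \times [r, 1]$, and let $W$ be the cylinder with boundary parametrizations $\phi(\theta + \ii r)$ and $\theta + \ii$. Then,
\begin{align*}
\A &= U \cup U^c , & \A * \psi &= (U * \psi) \cup U^c , \\
\A * \phi &= \phi(U) \cup W , & \A * \phi\psi &= \phi(U * \psi) \cup W .
\end{align*}
Using the sewing maps, one cancels $\Det(U^c)$ against its dual, pushes forward along $\phi$, and inserts $\Det(W)$ together with its dual:
\begin{align} \label{eq:transport}
\begin{split}
\Det(\psi)
&\cong \Det(U * \psi) \otimes \Det(U)^\vee \\
&\cong \Det(\phi(U * \psi)) \otimes \Det(\phi(U))^\vee \\
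&\cong \Det(\A * \phi\psi) \otimes \Det(\A * \phi)^\vee .
\end{split}
\end{align}
The \emph{product} $\Det(\phi) \otimes \Det(\psi) \to \Det(\phi\psi)$ applies~\eqref{eq:transport} to the second factor and then contracts $\Det(\A * \phi)$ with its dual.

To express this in terms of metrics, take any $h \in \Adm(U * \psi)$ and any $k \in \Adm(W)$. The metrics
\begin{align} \label{eq:metrics}
g_\psi \coloneqq h \cup g_0 , \qquad
g_\phi \coloneqq \phi_* g_0 \cup k , \qquad
g_{\phi\psi} \coloneqq \phi_* h \cup k
\end{align}
are admissible on $\A * \psi$, $\A * \phi$, and $\A * \phi\psi$, respectively. The three steps of~\eqref{eq:transport} read
\begin{align*}
[g_\psi] \otimes [g_0]^\vee
\longmapsto [h] \otimes [g_0]^\vee
\longmapsto [\phi_* h] \otimes [\phi_* g_0]^\vee
\longmapsto [g_{\phi\psi}] \otimes [g_\phi]^\vee ,
\end{align*}
so the product is given by
\begin{align} \label{eq:product}
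\big( [g_\phi] \otimes [g_0]^\vee \big) \cdot \big( [g_\psi] \otimes [g_0]^\vee \big) = [g_{\phi\psi}] \otimes [g_0]^\vee .
\end{align}
Theorem~\ref{thm:formula} will show in passing that it does not depend on the collar.

\section{Computation of the Lie algebra cocycle}
\label{section:computation}

\subsection{Change of flat metric and the proof of Theorem~\ref{thm:formula}}

All four terms in~\eqref{eq:formula} come from the following identity.

\begin{lemma} \label{lemma:stokes}
For every embedding $F$ of $\A_r * \psi$ and every $h \in \Adm(\A_r * \psi)$, we have
\begin{align*}
\liou{F^* g_0}{h} = \liou{g_0}{h} + \Omega(F, \psi) .
\end{align*}
\end{lemma}

\begin{proof}
Write $h = e^f g_0$ and $F^* g_0 = e^{2 \Re L} g_0$, where $L = \log F'$ is holomorphic. Since $\Re L$ is harmonic and the form $\ddbar f$ is purely imaginary, the definition~\eqref{eq:pairing} gives
\begin{align*}
\liou{F^* g_0}{h} - \liou{g_0}{h}
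= \frac{1}{48 \pi \ii} \iint (2 \Re L) \, \ddbar f
= \frac{1}{24 \pi} \Im \iint L \, \ddbar f .
\end{align*}
The last integrand is exact: $L \, \ddbar f = -\dd (L \, \partial f)$. By admissibility, $f = 0$ near the upper boundary, while $f \circ \psi = -\log |\psi'|^2$ near $S^1$, so that $\psi^* (\partial f) = -\dd \log \psi'$. As $\psi$ traverses the lower boundary in the positive direction, Stokes' theorem yields
\[
\iint L \, \ddbar f = -\int_{S^1} \psi^* (L \, \partial f) = \int_{S^1} \log (F' \circ \psi) \; \dd \log \psi' . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lemma:stokes}, applied to the embedding $\unif{\phi}$ of $\A * \phi$, shows that the exponent in~\eqref{eq:section} equals $-\charge \, (\liou{g_0}{g} + \beta(\phi))$. The same holds for $\psi$ and $\phi\psi$. Comparing~\eqref{eq:group_cocycle} with~\eqref{eq:product}, we obtain
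\begin{align} \label{eq:two_brackets}
\begin{split}
\log \Gamma_\charge(\phi, \psi)
= \; & \charge \, \big( \liou{g_0}{g_{\phi\psi}} - \liou{g_0}{g_\phi} - \liou{g_0}{g_\psi} \big) \\
& + \charge \, \big( \beta(\phi\psi) - \beta(\phi) - \beta(\psi) \big) .
\end{split}
\end{align}
The metrics $g_0$ and $\phi_* g_0$ are flat. Therefore, by~\eqref{eq:metrics} and item~\ref{item:local} of Proposition~\ref{prop:properties},
\begin{align*}
\liou{g_0}{g_{\phi\psi}} = \liou{\phi^* g_0}{h} + \liou{g_0}{k} , \quad
\liou{g_0}{g_\phi} = \liou{g_0}{k} , \quad
\liou{g_0}{g_\psi} = \liou{g_0}{h} .
\end{align*}
The first bracket in~\eqref{eq:two_brackets} is thus $\liou{\phi^* g_0}{h} - \liou{g_0}{h}$. By Lemma~\ref{lemma:stokes} with $F = \phi$, it equals $\Omega(\phi, \psi)$.
\end{proof}

\subsection{Differentiation and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
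Let $a$ and $b$ be smooth functions of $(t, s, \theta)$ that vanish at $t = s = 0$. By the product rule,
\begin{align} \label{eq:product_rule}
\partial_t \partial_s \int_{S^1} a \; \dd b \; \Big|_{t = s = 0}
= \int_{S^1} \big( \partial_t a \; \dd (\partial_s b) + \partial_s a \; \dd (\partial_t b) \big) \Big|_{t = s = 0} .
\end{align}
The right-hand side depends only on the values of $a$ and $b$ on the two axes $\{ ts = 0 \}$. We use this with principal branches of the logarithm.

First, take $a = \log (\unif{\eta}' \circ \eta)$ and $b = \log \eta'$, where $\eta$ is either $\phi_t \psi_s$ or $\psi_s \phi_t$. These functions are smooth by Lemma~\ref{lemma:smoothness}, and they vanish at $t = s = 0$ because $\unif{\id} = \id$. The two choices of $\eta$ coincide on the axes, so $\beta(\phi_t \psi_s)$ and $\beta(\psi_s \phi_t)$ have the same mixed derivative at the origin. Hence, when~\eqref{eq:formula} is inserted into~\eqref{eq:algebra_cocycle}, all terms involving $\beta$ cancel.

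Second, take $a = \log (\phi_t' \circ \psi_s)$ and $b = \log \psi_s'$. At the origin, we have $\partial_t a = v'$, $\partial_s b = w'$, and $\partial_t b = 0$. Thus,~\eqref{eq:product_rule} gives
\begin{align*}
\partial_t \partial_s \, \Omega(\phi_t, \psi_s) \Big|_{t = s = 0} = \frac{1}{24\pi} \Im \int_0^{2\pi} v' w'' \, \dd \theta .
\end{align*}
The same formula holds with the two flows exchanged. An integration by parts concludes the proof:
\[
\gamma_\charge(v, w)
= \frac{\charge}{48\pi} \Im \int_0^{2\pi} (v' w'' - w' v'') \, \dd \theta
= \frac{\charge}{24\pi} \Im \int_0^{2\pi} v' w'' \, \dd \theta . \qedhere
\]
\end{proof}

\appendix

\section{Smoothness of the uniformizing map}
\label{appendix:smoothness}

The next lemma is an instance of the smooth dependence of the Dirichlet problem on its domain. For analytic boundaries, it follows from reflection and a contraction argument of the kind used in Schwarz's alternating method.

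\begin{lemma} \label{lemma:smoothness}
For $p \in \R^2$ near $0$, let $\eta_p$ be embeddings of a fixed strip around $S^1$, jointly smooth in $(p, z)$, with $\eta_0 = \id$. Then, $\unif{\eta_p}'(z)$ is defined and jointly smooth for $(p, z)$ in a neighborhood of $\{0\} \times S^1$.
\end{lemma}

\begin{proof}
Fix a small $\delta > 0$. For small $p$, the reflection
\begin{align*}
\rho_p(z) \coloneqq \eta_p \Big( \overline{\eta_p^{-1}(z)} \Big)
\end{align*}
in the curve $\eta_p(S^1)$ is defined and jointly smooth on $|x| \leq 2\delta$, and $\rho_0(z) = \bar z$. The harmonic function $u_p \coloneqq 1 - \Im \unif{\eta_p} / \tau_{\eta_p}$ equals $1$ on this curve and $0$ at height $1$. By Schwarz reflection, the rule $u_p = 2 - u_p \circ \rho_p$ extends it harmonically to the fixed cylinder $Z = S^1 \times [-\delta, 1]$.

Let $H$ be the Banach space of continuous functions on $Z$ that are harmonic in the interior and vanish at height $1$, with the supremum norm. Restriction to the bottom circle identifies $H$ isometrically with $C(S^1)$. We may thus define an operator $K_p$ on $H$ and an element $q \in H$ by
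\begin{align*}
(K_p u)(\theta - \ii\delta) \coloneqq u \big( \rho_p(\theta - \ii\delta) \big)
\qquad \textnormal{and} \qquad
q(\theta - \ii\delta) \coloneqq 2 .
\end{align*}
The reflection rule then gives $(1 + K_p) \, u_p = q$.

The points $\rho_p(\theta - \ii\delta)$ stay near height $\delta$, in a compact subset of the interior of $Z$. On such a set, each derivative of $u \in H$ is bounded by a constant times $\|u\|$. Hence, $p \mapsto K_p$ is smooth in operator norm. The maximum principle gives $|u(\theta + \ii x)| \leq \frac{1 - x}{1 + \delta} \|u\|$, so that $\|K_0\| \leq \frac{1 - \delta}{1 + \delta} < 1$. It follows that $u_p = (1 + K_p)^{-1} q$ is a smooth $H$-valued function of $p$ near $0$. By the same derivative bounds, $u_p(z)$ is jointly smooth for $z$ in the interior of $Z$.

Finally, $\unif{\eta_p}'$ is a constant multiple of $\partial_z u_p$, and its integral over the circle at height $\delta$ is $2\pi$. Therefore,
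\[
\unif{\eta_p}'(z) = \frac{2\pi \, \partial_z u_p(z)}{\int_0^{2\pi} \partial_z u_p(\theta + \ii\delta) \, \dd\theta}
\]
is jointly smooth as well.
\end{proof}

\begin{thebibliography}{BGKRX26}

\bibitem[BGKR24]{BGKR24}
Guillaume Baverez, Colin Guillarmou, Antti Kupiainen, and R\'emi Rhodes.
\newblock Semigroup of annuli in {L}iouville {CFT}.
\newblock Preprint in arXiv:2403.10914, 2024.

\bibitem[BGKRX26]{BGKRX26}
Guillaume Baverez, Colin Guillarmou, Antti Kupiainen, R\'emi Rhodes, and Yuxiao Xie.
\newblock Virasoro conformal blocks and modular functor from {L}iouville {CFT}.
\newblock Preprint in arXiv:2610.03540, 2026.

\bibitem[Bot77]{Bot77}
Raoul Bott.
\newblock On the characteristic classes of groups of diffeomorphisms.
\newblock {\em Enseign. Math.}, 23:209--220, 1977.

\bibitem[Gaw99]{Gaw99}
Krzysztof Gaw{\c e}dzki.
\newblock Lectures on conformal field theory.
\newblock In {\em Quantum fields and strings: {A} course for mathematicians}, pages 727--805. American Mathematical Society, 1999.

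\bibitem[Hua97]{Hua97}
Yi-Zhi Huang.
\newblock {\em Two-dimensional conformal geometry and vertex operator algebras}, volume 148 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 1997.

\bibitem[KS07]{KS07}
Maxim Kontsevich and Yuri Suhov.
\newblock On {M}alliavin measures, {SLE}, and {CFT}.
\newblock {\em Proc. Steklov Inst. Math.}, 258(1):100--146, 2007.

\bibitem[MP25]{MP25}
Sid Maibach and Eveliina Peltola.
\newblock From the conformal anomaly to the {V}irasoro algebra.
\newblock {\em Proc. Lond. Math. Soc.}, 130(4):1--45, 2025. arXiv:2403.09628.

\bibitem[MP26a]{MP26a}
Sid Maibach and Eveliina Peltola.
\newblock Complex deformations of the circle: {G}roup cohomology and {V}irasoro uniformization.
\newblock Preprint in arXiv:2605.20175, 2026.

\bibitem[MP26b]{MP26b}
Sid Maibach and Eveliina Peltola.
\newblock Universality of the conformal anomaly.
\newblock Preprint in arXiv:2608.23201, 2026.

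\bibitem[Seg88]{Seg88}
Graeme Segal.
\newblock The definition of conformal field theory.
\newblock In {\em Differential geometrical methods in theoretical physics (Como, 1987)}, pages 165--171. Kluwer, Dordrecht, 1988.

\bibitem[TT03]{TT03}
Leon~A. Takhtajan and Lee-Peng Teo.
\newblock Liouville action and {W}eil--{P}etersson metric on deformation spaces, global {K}leinian reciprocity and holography.
\newblock {\em Comm. Math. Phys.}, 239:183--240, 2003.

\bibitem[WX26]{WX26}
Baojun Wu and Shengjing Xu.
\newblock Ward identities: a geometric point of view and applications.
\newblock Preprint in arXiv:2608.11550, 2026.

\end{thebibliography}

\end{document}
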